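\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}[1]{\mathbf{#1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\St}{St}
\newtheorem{cor}{Corollary}
\newtheorem{exmp}{Example}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\rem}{\paragraph*{Remarks}}

\begin{document}
\title{Unique Factorization of Linear Phase Filter Banks With Any Number of Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brislawn proved that two-channel linear phase lifting factorizations are unique, leaving an unfactored base filter bank of arbitrary length in the half-sample symmetric case. This paper removes both the two-channel restriction and the unfactored base. For any number of channels and any compatible symmetry pattern, two factorizations of a linear phase perfect reconstruction filter bank into linear phase lifting steps, gains, delays, permutations, and one fixed butterfly are shown to differ only by five explicit families of local rules. Every half-sample symmetric two-channel filter bank has exactly one irreducible factorization over the Haar filter bank. With three or more channels, four determinants decide whether one filter bank can be lifted from another without butterflies, and the same test is valid for reversible (dyadic) lifting.
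\end{abstract}

\section{Introduction}\label{sec:Intro}
Lifting factorizations of FIR perfect reconstruction filter banks always exist~\cite{DS98} and are far from unique. Brislawn~\cite{Bris10a,Bris10b} showed that linear phase restores uniqueness when there are two channels. A whole-sample symmetric (WS) filter bank has exactly one irreducible factorization with half-sample symmetric (HS) lifting filters~\cite[Theorem~1]{Bris10b}. An HS filter bank is lifted by whole-sample antisymmetric (WA) filters from an equal-length base, uniquely modulo rescaling~\cite[Theorem~2]{Bris10b}. Existence had been established in~\cite{BW06}, and the lifting cascade groups were later identified as free products~\cite{Bris13}. This theory covers only two channels, and it does not factor the HS base, which may be the whole filter bank.

We remove both limitations by admitting one further factor, a fixed two-channel butterfly. Theorem~\ref{thm:main} determines \emph{all} relations among linear phase factorizations, for every number of channels. Its two-channel WS case is~\cite[Theorem~1]{Bris10b}. Theorem~\ref{thm:HS} extends~\cite[Theorem~2]{Bris10b} to a unique factorization that includes the base. Theorem~\ref{thm:lift} decides, for three or more channels and for real or dyadic coefficients, when lifting steps alone suffice.

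The butterfly is familiar from linear phase lattice structures~\cite{NV89,TQN00}. Those structures do not reach all filter banks~\cite{Gan02}; Zhang~\cite{Zhang07} treats a class of singular two-channel filter banks with a lifting-like structure. The closest earlier result for many channels is due to Zhuang~\cite{Zhuang10}, who factors invertible matrices with compatible symmetry into factors of essentially the kind used here. Bergman's theorem on modules over coproducts~\cite{Berg74} is a related generation result. The existence half of Theorem~\ref{thm:main} is therefore not new, although it is proven again below. The contribution of that theorem is uniqueness. Its proof is an elementary version of the method of deriving relations from an action on a building~\cite{Serre80,Soule79}.

The rest of this section fixes notation. Section~\ref{sec:Causal} contains the technical lemmas, Sections~\ref{sec:M}--\ref{sec:Lift} prove the three theorems, and Section~\ref{sec:Concl} concludes.

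\subsection{Filter Banks}
Coefficients lie in a field $\F$ of characteristic other than~2, such as $\mathbb{R}$. Put $u\equiv z^{-1}$, $\mathcal{A}\equiv\F[z,z^{-1}]$, and $\bar F(z)\equiv F(z^{-1})$. A filter or matrix is \emph{causal} if its entries lie in $\F[u]$.

Fix integers $M\geq 2$ and $\beta$. The polyphase matrix $\m H$ of filters $H_0,\ldots,H_{M-1}$ is defined by $H_i(z)=\sum_{j=0}^{M-1}z^jH_{ij}(z^M)$. In this paper a \emph{bank} is a matrix $\m H\in GL_M(\mathcal{A})$ whose filters satisfy
\begin{equation}\label{LP}
H_i(z^{-1})=z^{\beta}\sigma_i(z^M)H_i(z),\qquad \sigma_i(z)=\epsilon_iz^{n_i},\quad\epsilon_i=\pm1,\quad n_i\in\mathbb{Z}.
\end{equation}
Thus every filter is symmetric or antisymmetric, and the centers differ by multiples of $M/2$. This is the usual compatibility condition for $M$-channel linear phase filter banks. For $M=2$ it covers the WS class ($\beta=0$) and the HS class ($\beta=1$). We call $\Sigma\equiv\diag(\sigma_i)$ the \emph{signature} of $\m H$ and $n_i$ the \emph{level} of channel~$i$.

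If $\m H$ has signature $\Sigma$ and $\m G\in GL_M(\mathcal{A})$, then substitution in~(\ref{LP}) shows that $\m G\m H$ is a bank with signature $\Sigma'$ if and only if
\begin{equation}\label{sym}
\bar{\m G}=\Sigma'\m G\,\Sigma^{-1}.
\end{equation}

The simplest example is the \emph{sum-difference bank}. Let $k\mapsto\beta-k$ act on residues modulo $M$, and choose a representative $k$ of each orbit. Take the filter $z^{-k}$ for a one-element orbit and the filters $z^{-k}\pm z^{k-\beta}$ for a two-element orbit. For $M=2$ this gives the lazy and Haar filter banks, up to gains and delays.

If $F\neq0$ has support interval $[c,d]$ and $\bar F=\epsilon z^nF$, then $c+d=n$. This has the following consequence.
\begin{lem}\label{lem:level}
If $F\neq0$ is causal and $\bar F=\epsilon z^nF$, then $n\geq0$. If $n=0$, then $F$ is constant and $\epsilon=1$.
\end{lem}

\subsection{Linear Phase Cascades}
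A \emph{move} multiplies a bank on the left by one of the following matrices.

1) A \emph{relabeling} $\m Q$ has exactly one nonzero entry, of the form $cz^m$, in each row and column. It combines gains, delays, and a permutation of the channels.

2) A \emph{lifting step} $\m S_{ij}(F)$, $i\neq j$, is the identity matrix with $F$ inserted in position $(i,j)$. It is \emph{admissible} if $\bar F=(\sigma_i/\sigma_j)F$, and it then preserves the signature. For $M=2$ these are the HS and WA steps of~\cite{Bris10b}.

3) The \emph{butterfly} $\m T_{ij}=\m T_{ji}$ acts on channels $i,j$ by
\[
\m T\equiv\begin{bmatrix}a&b\\b&a\end{bmatrix},\qquad a\equiv\frac{1+u}{2},\quad b\equiv\frac{1-u}{2},
\]
and fixes the other channels. It preserves the sum of rows $i$ and $j$ and multiplies their difference by $u$. It is admissible if $\sigma_j=-\sigma_i$. Since $\bar a=za$ and $\bar b=-zb$, it then multiplies $\sigma_i$ and $\sigma_j$ by $z$.

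A \emph{cascade} is a finite sequence of moves, written from right to left, each admissible for the signature on which it acts. Every intermediate filter bank in a cascade therefore has linear phase.

\subsection{Rewriting Rules}
Two cascades on the same signature are \emph{equivalent}, written $\sim$, if one can be turned into the other by the following rules. Each rule is a matrix identity and may be used in either direction when both sides are admissible.

\emph{(R1) Merging.} Adjacent relabelings may be multiplied together, $\m S_{ij}(F)\m S_{ij}(G)\sim\m S_{ij}(F+G)$, and factors equal to $\m I$ may be dropped.

\emph{(R2) Rescaling.} $\m Q\m X\sim(\m Q\m X\m Q^{-1})\m Q$ if $\m X$ is a lifting step, or a butterfly whose two channels receive the same gain and delay from $\m Q$.

\emph{(R3) Commuting.} $\m S_{ij}(F)$ commutes with $\m S_{kl}(G)$ if $j\neq k$ and $i\neq l$. A butterfly commutes with a lifting step or butterfly that involves neither of its channels.

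\emph{(R4) Three-channel rules.} For distinct $i,j,k$,
\begin{align*}
\m S_{ij}(F)\,\m S_{jk}(G)&\sim\m S_{ik}(FG)\,\m S_{jk}(G)\,\m S_{ij}(F),\\
\m T_{ij}\,\m S_{ik}(F)&\sim\m S_{ik}(aF)\,\m S_{jk}(bF)\,\m T_{ij},\\
\m S_{ki}(F)\,\m T_{ij}&\sim\m T_{ij}\,\m S_{ki}(aF)\,\m S_{kj}(bF).
\end{align*}

\emph{(R5) Two-channel rules.} On channels $i,j$, with $\m L\equiv\diag(1,-1)$,
\[
\m S_{ij}(1)\,\m S_{ji}(-1)\,\m S_{ij}(1)\sim\begin{bmatrix}0&1\\-1&0\end{bmatrix}\ \text{ if }\sigma_j=\sigma_i,\qquad
\m T\m L\m T\sim u\m L\ \text{ if }\sigma_j=-\sigma_i.
\]

The rules that involve only lifting steps are the Steinberg relations~\cite{Milnor71}. By (R1) and (R5), every move has a left inverse modulo equivalence. Hence every cascade has a two-sided inverse modulo equivalence.

\section{Causal Cascades and Stages}\label{sec:Causal}
The \emph{causal span} $\Lambda(\m H)$ of a bank is the $\F[u]$-module generated by the rows of $\m H$. Thus $\Lambda(\m G\m H)=\Lambda(\m H)$ if and only if both $\m G$ and $\m G^{-1}$ are causal.

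A \emph{causal cascade} consists of constant relabelings and causal lifting steps, with no butterflies. It preserves the causal span, and its inverse is again a causal cascade. A \emph{stage} $\Delta$ consists of butterflies on disjoint pairs of channels and unit delays $u$ on some of the remaining channels; it may be empty. Its factors commute modulo equivalence, and
\[
u\Lambda(\m H)\subset\Lambda(\Delta\m H)\subset\Lambda(\m H).
\]
Here and below $\subset$ allows equality.

The first lemma adapts the Bruhat decomposition argument of~\cite[Section~9]{Milnor71}.

\begin{lem}\label{lem:causal}
Two causal cascades from $\m H$ to $\m H'$ are equivalent.
\end{lem}
\begin{IEEEproof}
It suffices to show that a causal cascade with product $\m I$ is equivalent to the empty cascade. Number the channels so that levels are nonincreasing and channels with equal $\sigma_i$ are consecutive. Move all relabelings to the left by (R2) and merge them. The resulting relabeling preserves $\Sigma$, and all the lifting steps are admissible for $\Sigma$.

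Work in the group of equivalence classes of cascades from $\Sigma$ to $\Sigma$. Let $\mathscr{N}$ consist of the constant relabelings that preserve $\Sigma$, and let $\mathscr{U}$ be generated by the upper triangular causal steps. By Lemma~\ref{lem:level}, a nontrivial lower triangular causal step is constant and joins channels with equal $\sigma_i$. It is therefore $\mathscr{N}$-conjugate to an upper triangular step. So our cascade lies in the group generated by $\mathscr{U}$, the constant diagonal matrices, and the transpositions $\m W$ of channels $i$ and $j=i+1$ with $\sigma_i=\sigma_j$.

We claim that $\mathscr{UNU}$ is closed under right multiplication by these generators. Only $\m W$ needs an argument. By (R3) and (R4), the steps $\m S_{ij}(t)$ normalize the group $\mathscr{U}'$ generated by the other upper triangular causal steps, and by (R2) so does $\m W$. Every element of $\mathscr{U}$ lies in $\m S_{ij}(t)\mathscr{U}'$ for some $t\in\F$. It is thus enough to prove
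\[
\m Q\,\m S_{ij}(t)\,\m W\in\mathscr{UNU}\quad\text{for }\m Q\in\mathscr{N}.
\]
This follows from (R2) if $t=0$ or if $\m Q\m S_{ij}(t)\m Q^{-1}$ is upper triangular. Otherwise $\m Q\m S_{ji}(1/t)\m Q^{-1}$ is upper triangular. Conjugating the first rule in (R5) by a gain gives $\m S_{ij}(t)\sim\m S_{ji}(1/t)\,\m Q'\,\m S_{ji}(1/t)$ with $\m Q'\in\mathscr{N}$. Then
\[
\m Q\,\m S_{ij}(t)\,\m W\sim\big(\m Q\m S_{ji}(1/t)\m Q^{-1}\big)\,(\m Q\m Q'\m W)\,\m S_{ij}(1/t),
\]
which proves the claim.

The cascade is therefore equivalent to $\m U_1\m Q\m U_2$ with $\m U_1,\m U_2\in\mathscr{U}$. Its product is $\m I$, so $\m Q$ is unitriangular and hence equal to $\m I$. Using (R1), (R3), and (R4), collect the steps of $\m U_1\m U_2$ by columns, last column leftmost, with one step for each position. The lifting filters are then the entries of the product, so they all vanish.
\end{IEEEproof}

\begin{lem}\label{lem:square}
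Let $\Delta_1,\Delta_2$ be stages on banks $\m H_1,\m H_2$, and suppose that
\[
\Lambda(\m H_1)=\Lambda(\m H_2),\qquad\Lambda(\Delta_1\m H_1)=\Lambda(\Delta_2\m H_2).
\]
Then there are causal cascades $\m C$ from $\m H_1$ to $\m H_2$ and $\m C'$ from $\Delta_1\m H_1$ to $\Delta_2\m H_2$ such that $\Delta_2\m C\sim\m C'\Delta_1$. In particular, taking empty stages, banks with the same causal span are joined by a causal cascade.
\end{lem}
\begin{IEEEproof}
Each stage partitions the channels into \emph{blocks}: the pairs that carry a butterfly, and single channels. A block $X$ has a signature $\Sigma_X$, a level, and a stage matrix $\Delta_X\in\{1,u,\m T\}$. For blocks $X,Y$ of either stage, let $\Hom(X,Y)$ be the space of $|Y|\times|X|$ matrices $\m F$ such that
\[
\bar{\m F}=\Sigma_Y\m F\Sigma_X^{-1},\qquad \m F\text{ and }\Delta_Y\m F\Delta_X^{-1}\text{ are causal.}
\]
These spaces are closed under composition. By~(\ref{sym}) and the hypotheses, all blocks of $\m G\equiv\m H_2\m H_1^{-1}$ and of $\m G^{-1}$ lie in them.

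First, $\Hom(X,X)$ consists of the constant scalar matrices. Indeed, its elements are constant and diagonal by Lemma~\ref{lem:level}. For a pair, write such an element as $c\m I+d\m L$. Since $\m T\m L\m T^{-1}=z\m T^2\m L$ is not causal, $d=0$.

Next, let $\m F\in\Hom(X,Y)$ and $\m F'\in\Hom(Y,X)$ satisfy $\m F'\m F=c\m I\neq\m 0$. The matrix $\m F\m F'$ is scalar and $\m F\m F'\m F=c\m F$, so $\m F\m F'=c\m I$. Thus $\m F$ has an inverse in $\Hom(Y,X)$. By Lemma~\ref{lem:level}, $X$ and $Y$ have the same level, and $\m F$ is constant and joins only channels with equal $\sigma_i$. For single channels, $\Delta_Y/\Delta_X$ and its inverse are causal, so $\Delta_X=\Delta_Y$. For pairs, both stage matrices are $\m T$. Once channels are matched by signature, $\m F$ is scalar by the preceding paragraph. Call such an $\m F$ a \emph{pivot}.

Fix a block $X$ of $\Delta_1$. Since $\sum_Y(\m G^{-1})_{XY}\m G_{YX}=\m I$, some $\m G_{YX}$ is a pivot. Clear its block row and block column by Gaussian elimination, and continue with the remaining blocks. This gives
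\[
\m G=\m E_2\,\m Q\,\m E_1 .
\]
Here $\m Q$ is a constant relabeling made of pivots. Each $\m E_k$ is a product of \emph{block steps}, meaning identity matrices with one off-diagonal block $\m F\in\Hom(X,Y)$ inserted, where $X\neq Y$ are blocks of $\Delta_k$.

A block step is a cascade of commuting causal lifting steps. Rules (R1)--(R4) move $\Delta_k$ past it, and the lifting filters that result are the entries of $\Delta_Y\m F\Delta_X^{-1}$, which are causal. Hence $\Delta_k\m E_k\sim\m E_k'\Delta_k$ for a causal cascade $\m E_k'$. Also $\Delta_2\m Q\sim\m Q\Delta_1$ by (R1)--(R3). Take $\m C=\m E_2\m Q\m E_1$ and $\m C'=\m E_2'\m Q\m E_1'$.
\end{IEEEproof}

The next fact is part of the classification of flags relative to an involution~\cite{MO90}. We include a proof.

\begin{lem}\label{lem:flag}
Let $\iota$ be a linear involution of a finite-dimensional space $W$, and let a chain of subspaces be given. Then $W$ has a basis, made of eigenvectors of $\iota$ and pairs $\{w,\iota w\}$, such that each subspace in the chain is spanned by a subset of the basis.
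\end{lem}
\begin{IEEEproof}
Use induction on $\dim W$. Refine the chain to a complete flag $U_1\subset U_2\subset\cdots$, with $U_1=\langle w\rangle$. If $w$ is an eigenvector, choose an $\iota$-invariant complement $C$. Then $U_j=\langle w\rangle\oplus(U_j\cap C)$ for all $j$.

Otherwise let $U_m$ be the last subspace that does not contain $\iota w$. Choose a functional $\phi$ that vanishes on $U_m$ and has $\phi(\iota w)=1$. Then $C\equiv\ker\phi\cap\ker(\phi\iota)$ is an $\iota$-invariant complement of $\langle w,\iota w\rangle$, and $\ker\phi=\langle w\rangle\oplus C$. So $U_j=\langle w\rangle\oplus(U_j\cap C)$ for $j\leq m$, while $U_j=\langle w,\iota w\rangle\oplus(U_j\cap C)$ for $j>m$. In both cases apply the induction hypothesis to $C$.
\end{IEEEproof}

\begin{lem}\label{lem:triangle}
Let $\Lambda$ be the causal span of a bank, and let $u\Lambda\subset\Lambda''\subset\Lambda'\subset\Lambda$ be submodules. There are a bank $\m H$, stages $\Delta,\Delta',\Delta''$, and a diagonal sign matrix $\m D$ such that
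\[
\Lambda(\m H)=\Lambda,\quad\Lambda(\Delta\m H)=\Lambda',\quad\Lambda(\Delta''\m H)=\Lambda'',\quad\Delta'\m D\Delta\sim\m D\Delta''.
\]
\end{lem}
\begin{IEEEproof}
Start from any bank with span $\Lambda$ and rows $v_i$. Given disjoint pairs $\{i,j\}$ with $\sigma_j=-\sigma_i$, the \emph{split basis} consists of $v_i\pm v_j$ for each pair, together with the unpaired rows. We first change the bank so that $U'\equiv\Lambda'/u\Lambda$ and $U''\equiv\Lambda''/u\Lambda$ are spanned by subsets of a split basis.

Let $V_n\subset\Lambda/u\Lambda$ be spanned by the rows of level at most $n$, and put $W_n\equiv V_n/V_{n-1}$. Let $\iota$ act on $W_n$ by multiplying each row $v_i$ of level $n$ by $\epsilon_i$. Apply Lemma~\ref{lem:flag} to the images $U_n''\subset U_n'$ of $U''\cap V_n$ and $U'\cap V_n$ in $W_n$. Replacing each pair $\{w,\iota w\}$ by $(w\pm\iota w)/2$ gives an eigenbasis of $W_n$. We make this the basis of rows by a constant change of basis among rows with equal $\sigma_i$. Now $U_n'$ and $U_n''$ are spanned by classes of split vectors.

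For a split vector $w$ of level $n$, choose a correction $e_w\in V_{n-1}$ as follows. If the class of $w$ lies in $U_n''$, arrange $w+e_w\in U''$. If it lies only in $U_n'$, arrange $w+e_w\in U'$. Otherwise take $e_w=0$. The corrected vectors are independent, and subsets of them span $U'$ and $U''$, because $\dim U'=\sum_n\dim U_n'$ and likewise for $U''$. The corrections amount to replacing each $v_i$ by some $v_i+\sum_{n_j<n_i}t_{ij}v_j$ modulo $u\Lambda$. This is achieved by the rows
\[
v_i+\sum_{n_j<n_i}t_{ij}\,(1+\sigma_j/\sigma_i)\,v_j ,
\]
since $\sigma_j/\sigma_i=\pm u^{n_i-n_j}$. This change of basis is causal, is unitriangular when channels are ordered by level, and satisfies~(\ref{sym}) with $\Sigma'=\Sigma$. It therefore produces a bank $\m H$ with span $\Lambda$ and the required split basis.

Each split vector $w$ now has a label $(e',e'')$ in the ordered list $(0,0)<(0,1)<(1,1)$, such that the vectors $u^{e'}w$ generate $\Lambda'$ and the vectors $u^{e''}w$ generate $\Lambda''$. If both vectors of a pair have the same label, treat its channels as unpaired. Negating $v_j$ exchanges the two vectors of a pair, so for every remaining pair we may assume that the sum has the smaller label.

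On an unpaired channel, let $\Delta,\m D,\Delta',\Delta''$ act by $u^{e'},1,u^{e''-e'},u^{e''}$. On a pair, use the following table.
\[
\begin{array}{cc|cccc}
\text{sum}&\text{difference}&\Delta&\m D&\Delta'&\Delta''\\\hline
(0,0)&(0,1)&\m I&\m I&\m T&\m T\\
(0,0)&(1,1)&\m T&\m I&\m I&\m T\\
(0,1)&(1,1)&\m T&\m L&\m T&u\m I
\end{array}
\]
The spans are as required. The equivalence follows from (R1)--(R3) and, for the last row, the second rule in (R5).
\end{IEEEproof}

\section{$M$-Channel Linear Phase Filter Banks}\label{sec:M}
\subsection{Main Uniqueness Result}
\begin{thm}[Uniqueness of linear phase factorizations]\label{thm:main}
Fix any $M\geq2$, any $\beta$, and a bank $\m B$, such as the sum-difference bank. Every bank $\m H$ is obtained from $\m B$ by a cascade, and any two cascades from $\m B$ to $\m H$ are equivalent under (R1)--(R5).
\end{thm}
\begin{IEEEproof}
Let $\mathcal{M}$ be the set of $\F[u]$-submodules $\Lambda$ of $\mathcal{A}^M$ such that $u^r\Lambda(\m B)\subset\Lambda\subset u^{-r}\Lambda(\m B)$ for some $r$. It contains every causal span and is closed under sums and intersections. Write $\Lambda\to\Lambda'$ if $u\Lambda\subset\Lambda'\subset\Lambda$. If $\Lambda'\subset\Lambda$ in $\mathcal{M}$, then $\Lambda/\Lambda'$ is finite-dimensional, and the modules $\Lambda'+u^j\Lambda$ form a finite chain of arrows from $\Lambda$ to $\Lambda'$.

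Existence: Every module in $\mathcal{M}$ lies in some $\Lambda(z^r\m B)$. Follow a chain of arrows down to it, using Lemma~\ref{lem:triangle} to realize each arrow by a stage and Lemma~\ref{lem:square} to join banks with equal spans. This shows that every $\Lambda\in\mathcal{M}$ is the span of a bank, and that every bank is reached from $\m B$ by a cascade.

Uniqueness: Choose a bank $\m H_\Lambda$ with span $\Lambda$ for each $\Lambda\in\mathcal{M}$. A cascade between banks with spans $\Lambda$ and $\Lambda'$ can be \emph{padded} with causal cascades at both ends so that it runs from $\m H_\Lambda$ to $\m H_{\Lambda'}$. By Lemma~\ref{lem:causal}, the class of the padded cascade is well defined, and padding respects composition. It suffices to show that this class depends only on $\Lambda$ and $\Lambda'$.

For an arrow $\Lambda\to\Lambda'$, let $\gamma(\Lambda',\Lambda)$ be the padded class of a stage that realizes it. By Lemma~\ref{lem:square} this does not depend on the bank or the stage chosen, and $\gamma(\Lambda,\Lambda)$ is trivial. Lemma~\ref{lem:triangle} gives
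\begin{equation}\label{cocycle}
\gamma(\Lambda'',\Lambda')\,\gamma(\Lambda',\Lambda)=\gamma(\Lambda'',\Lambda)
\end{equation}
whenever $u\Lambda\subset\Lambda''\subset\Lambda'\subset\Lambda$.

For any $\Lambda'\subset\Lambda$, define $\gamma(\Lambda',\Lambda)$ by composing along a chain of arrows. We show by induction on $\dim\Lambda/\Lambda'$ that the chain does not matter. Delete repeated terms, and suppose that two chains begin with $\Lambda\to\Lambda_1$ and $\Lambda\to\Lambda_2$. The module $P\equiv\Lambda_1\cap\Lambda_2$ contains both $\Lambda'$ and $u\Lambda$. By induction and~(\ref{cocycle}), chain $k$ has class
\[
\gamma(\Lambda',P)\,\gamma(P,\Lambda_k)\,\gamma(\Lambda_k,\Lambda)=\gamma(\Lambda',P)\,\gamma(P,\Lambda),
\]
which is the same for $k=1,2$.

For arbitrary $\Lambda,\Lambda'\in\mathcal{M}$, put $\gamma(\Lambda',\Lambda)\equiv\gamma(P,\Lambda')^{-1}\gamma(P,\Lambda)$, where $P\in\mathcal{M}$ lies in $\Lambda\cap\Lambda'$. Shrinking $P$ does not change this class. Hence it is well defined, and~(\ref{cocycle}) holds for all triples in $\mathcal{M}$.

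Call a cascade between two banks \emph{standard} if its padded class is the corresponding $\gamma(\Lambda',\Lambda)$. By~(\ref{cocycle}), standard cascades are closed under composition, inversion, and equivalence. Causal cascades and stages are standard, so constant relabelings, unit delays, and butterflies are standard. By (R1), so is every relabeling. Finally, by (R2), any step $\m S_{ij}(F)$ is conjugate by a delay on channel $i$ to a causal step $\m S_{ij}(u^mF)$. Thus every cascade is standard.
\end{IEEEproof}

\rem
For two-channel WS banks, $\sigma_1/\sigma_0$ is an odd power of $z$. No butterfly is admissible, (R4) and (R5) never apply, and (R3) follows from (R1). Rules (R1) and (R2) do not change the irreducible cascade obtained by moving relabelings to the left and merging. This case of Theorem~\ref{thm:main} is therefore~\cite[Theorem~1]{Bris10b}.

\subsection{Application: A Canonical Factorization}
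For $M\geq3$, the commuting rules show that merging alone cannot single out one cascade. A different condition on neighboring factors does so. It is modeled on the normal form for affine buildings in~\cite{CS95}.

Let $\Sigma$ be the signature of a bank and $U$ a proper nonzero subspace of $\F^M$. By Lemmas~\ref{lem:square} and~\ref{lem:triangle}, there is a causal cascade on $\Sigma$, followed by a stage, whose product $\m X$ has a constant term $\m X(\infty)$ with row space $U$. Fix one such cascade for each $(\Sigma,U)$ and call it a \emph{section}. A cascade $\m X_r\cdots\m X_1$ of sections is \emph{irreducible} if
\begin{equation}\label{irreducible}
\rank\big(\m X_{j+1}(\infty)\m X_j(\infty)\big)=\rank\m X_j(\infty)\quad\text{for }0<j<r.
\end{equation}

\begin{cor}\label{cor:canonical}
Every bank has exactly one factorization $\m H=z^m\,\m C\,\m X_r\cdots\m X_1\m B$ in which $r\geq0$, the sections form an irreducible cascade, and the matrix $\m C$ is the product of a causal cascade.
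\end{cor}
\begin{IEEEproof}
Put $\Lambda_j\equiv\Lambda(\m X_j\cdots\m X_1\m B)$. Cascades of sections correspond bijectively to chains that start at $\Lambda_0=\Lambda(\m B)$ and satisfy $u\Lambda_{j-1}\subsetneq\Lambda_j\subsetneq\Lambda_{j-1}$. Condition~(\ref{irreducible}) says that $\Lambda_j=\Lambda_{j+1}+u\Lambda_{j-1}$. By induction on $j$ it implies $\Lambda_j=\Lambda_{j+1}+u^j\Lambda_0$, and hence
\begin{equation}\label{greedy}
\Lambda_j=\Lambda_r+u^j\Lambda_0\quad\text{for }0\leq j\leq r.
\end{equation}
Conversely,~(\ref{greedy}) implies~(\ref{irreducible}).

In a factorization of $\m H$, the module $\Lambda_r=u^m\Lambda(\m H)$ lies in $\Lambda_0$ but not in $u\Lambda_0$. This determines $m$. Then~(\ref{greedy}) determines the chain, and $r$ is the least integer with $u^r\Lambda_0\subset u^m\Lambda(\m H)$. Conversely, these choices of $m$ and $r$ make all the required inclusions proper, and Lemma~\ref{lem:square} supplies $\m C$.
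\end{IEEEproof}

\section{Half-Sample Symmetric Filter Banks}\label{sec:HS}
Let $M=2$ and $\beta=1$. Let $\mathfrak{H}^+$ be the set of banks with a symmetric filter $H_0$ and an antisymmetric filter $H_1$ that have a common center. It contains the unimodular HS class of~\cite{Bris10b} and the Haar filter bank $\m H_{haar}$, whose filters are $(z+1)/2$ and $z-1$. The admissible lifting filters are the WA filters, $\bar F=-F$. Put
\[
\m R\equiv\m T\m L=\begin{bmatrix}a&-b\\b&-a\end{bmatrix},\qquad\text{so that }\m R^2=u\m I.
\]
A \emph{scaled ladder} is a gain $\diag(1,K)$, $K\neq0$, times a possibly empty sequence of nontrivial WA steps that alternate between upper and lower triangular. It is \emph{trivial} if $K=1$ and there are no steps.

\subsection{Main Uniqueness Result}
\begin{thm}[Complete factorization of HS filter banks]\label{thm:HS}
Every $\m H\in\mathfrak{H}^+$ has exactly one factorization
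\begin{equation}\label{HSform}
\m H=cz^m\,\m C_n\,\m R\,\m C_{n-1}\cdots\m C_1\,\m R\,\m C_0\,\m H_{haar}
\end{equation}
with $c\neq0$, $m\in\mathbb{Z}$, $n\geq0$, and scaled ladders $\m C_k$ that are nontrivial for $0<k<n$. No cascade from $\m H_{haar}$ to $\m H$ has fewer than $n$ butterflies. The filters of $\m H$ have equal lengths if and only if $\m C_n$ has no lifting steps.
\end{thm}
\begin{IEEEproof}
Existence: Take any cascade from $\m H_{haar}$ to $\m H$; one exists by Theorem~\ref{thm:main}. Every move preserves the property that $-\sigma_1/\sigma_0$ is an even power of $z$. Each intermediate bank can therefore be brought into $\mathfrak{H}^+$ by a relabeling $\m Q_\Sigma$ that depends only on its signature. Choose a permutation matrix when $\sigma_1=-\sigma_0$.

Replace each move $\m X$ from $\Sigma$ to $\Sigma'$ by $\m Q_{\Sigma'}\m X\m Q_\Sigma^{-1}$. Lifting steps become WA steps, butterflies remain $\m T=\m R\m L$, and relabelings take the form $cz^m\diag(1,K)$. Collect the scalars, merge the factors between successive copies of $\m R$ into scaled ladders, and repeatedly cancel $\m R^2=u\m I$. This yields~(\ref{HSform}) without increasing the number of butterflies. Minimality of $n$ will thus follow from uniqueness.

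Uniqueness: We use the \emph{balanced} banks of Lemma~\ref{lem:balance} (Section~\ref{sec:Balanced} below). The products of scaled ladders form a group $\mathscr{S}$. If two scaled ladders have the same product, determinants show that their gains agree. Their lifting steps then agree, because by the lemma no nonempty alternating sequence has product $\m I$.

Let $\mathscr{S}$ and $\m R$ act on $\mathfrak{H}^+$ modulo the scalars $cz^m$, which preserve balance. Nontrivial elements of $\mathscr{S}$ send balanced banks to unbalanced ones, and the involution $\m R$ sends unbalanced banks to balanced ones. These two sets are disjoint and nonempty, and $|\mathscr{S}|\geq3$. These are the hypotheses of the ping-pong lemma~\cite[Section~II.B]{Harpe00}. It shows that, modulo scalars, $\mathscr{S}$ and $\m R$ generate the free product $\mathscr{S}*(\mathbb{Z}/2\mathbb{Z})$. Reduced words in a free product are unique, so $\m H$ determines $n$ and the $\m C_k$, and hence $cz^m$.

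Lengths: The bank $\m R\m C_0\m H_{haar}$ is balanced. This follows from Lemma~\ref{lem:balance} unless $\m C_0\m H_{haar}$ is itself balanced. In that case $\m C_0$ has no steps, the filters are $(z\pm1)/2$, and $\m R$ turns them into the balanced pair $(1\pm z^{-1})/2$. By Lemma~\ref{lem:balance} and induction, the bank after each $\m R$ in~(\ref{HSform}) is balanced. So $\m C_n$ acts on a bank with equal lengths, also when $n=0$, and the last assertion follows from the same lemma.
\end{IEEEproof}

\subsubsection*{Applications}
Suppose that $\m H$ is lifted from an equal-length base as in~\cite[Theorem~2]{Bris10b}. In the factorization~(\ref{HSform}) of the base, $\m C_n$ is a gain, and lifting changes only that factor and the scalar. Thus $\m H$ determines the base up to gains, which recovers that theorem. Theorem~\ref{thm:HS} also factors the base uniquely.

The even-length lattices of~\cite{NV89} correspond to factorizations~(\ref{HSform}) with no lifting steps. An equal-length bank therefore fails to have such a lattice exactly when some $\m C_k$ with $k<n$ contains a lifting step.

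\subsection{Balanced Filter Banks}\label{sec:Balanced}
For $\m H\in\mathfrak{H}^+$, let $k$ be the least index at which either impulse response is nonzero. Call $\m H$ \emph{balanced} if $h_0(k)=h_1(k)$. Since the filters are concentric, a balanced bank has filters of equal lengths.

\begin{lem}\label{lem:balance}
The matrix $\m R$ sends unbalanced banks to balanced banks. A scaled ladder with at least one lifting step sends banks with equal lengths to banks with unequal lengths. Every nontrivial scaled ladder sends balanced banks to unbalanced banks.
\end{lem}
\begin{IEEEproof}
The matrix $\m R$ is causal, and both rows of its constant term equal $[1,\,-1]/2$. If $h_0(k)\neq h_1(k)$, both new impulse responses therefore begin with $(h_0(k)-h_1(k))/2$.

The second statement follows as in~\cite[Lemma~8]{Bris10b}. If $F\neq0$ is WA, then $F(z^2)H_j(z)$ is concentric with $H_j$ and strictly longer. Adding it to a concentric filter no longer than $H_j$ makes the updated filter strictly the longer of the two. Alternation allows this argument to be repeated at every step.

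The third statement follows from the second, except for a pure gain $\diag(1,K)$ with $K\neq1$, where it is clear.
\end{IEEEproof}

\section{Lifting Without Butterflies}\label{sec:Lift}
In this section $\F$ may also be the ring $\mathbb{Z}[1/2]$ of dyadic rationals, which is the reversible case of~\cite{Bris10b}. A bank must then be dyadic with a dyadic inverse, and gains are units.

By~(\ref{sym}), two banks with signature $\Sigma$ differ by an element of
\[
\mathscr{G}_\Sigma\equiv\{\m G\in GL_M(\mathcal{A}):\bar{\m G}=\Sigma\m G\Sigma^{-1}\}.
\]
Let $\mathscr{E}_\Sigma$ be the subgroup generated by the admissible lifting steps. For $\zeta=\pm1$, the matrix $\m G(\zeta)$ commutes with the sign matrix $\Sigma(\zeta)$. For $\epsilon=\pm1$, let $\delta_\zeta^\epsilon(\m G)$ be the determinant of $\m G(\zeta)$ on the $\epsilon$-eigenspace of $\Sigma(\zeta)$, taken to be~1 if that space is zero. These four determinants are homomorphisms on $\mathscr{G}_\Sigma$.

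The \emph{type} of channel $i$ is $(\sigma_i(1),\sigma_i(-1))$. It determines $\sigma_i$ up to an even power of $z$, so up to delaying the channel. Two types are \emph{opposite} if both signs differ. After a delay, channels of opposite types admit a butterfly, which replaces their types by the other two.

\subsection{Main Existence Result}
We use three published results, each for $M\geq3$. For a commutative ring $\mathcal{R}$, let $E_M(\mathcal{R})$ be generated by all $\m S_{ij}(r)$, $r\in\mathcal{R}$. The Steinberg group $\St_M(\mathcal{R})$ has generators $x_{ij}(r)$ subject to the relations among lifting steps in (R1), (R3), and (R4).

(K1) $SL_M(\F[x])=E_M(\F[x])$. This is Suslin's theorem~\cite[Corollary~6.5]{Suslin77}, since $\F$ is Euclidean.

(K2) For any fixed $k\neq l$, every element of the kernel of $\St_M(\F)\to SL_M(\F)$ is a word in the $x_{kl}(t)$ and $x_{lk}(t)$. See~\cite[Corollaire~5.11]{Mats69} for fields and~\cite[Theorem~1]{vdK81} for $\mathbb{Z}[1/2]$.

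(K3) For an ideal $J$, let $E_M(\mathcal{R},J)$ be the normal closure in $E_M(\mathcal{R})$ of the $\m S_{ij}(s)$, $s\in J$. It is contained in the group generated by these matrices and the $\m S_{0j}(r)$, $r\in\mathcal{R}$~\cite[Lemma~2.2]{vdK83}.

\begin{thm}[Criterion for linear phase lifting]\label{thm:lift}
Let $M\geq3$, and let $\F$ be a field of characteristic other than~2 or $\mathbb{Z}[1/2]$. Let $\m B$ and $\m H$ be banks with the same signature. Then $\m H$ is obtained from $\m B$ by admissible lifting steps with coefficients in $\F$ if and only if all four determinants $\delta_\zeta^\epsilon(\m H\m B^{-1})$ equal~1.
\end{thm}
\begin{IEEEproof}
Lifting steps are unipotent, so the condition is necessary. Conversely, let $\m G\in\mathscr{G}_\Sigma$ have all four determinants equal to~1. By Lemma~\ref{lem:conj} (Section~\ref{sec:Conj} below), we may conjugate $\m G$ by moves.

\emph{Normalizing the signature.} While all four types occur, apply butterflies to channels of types $(+,+)$ and $(-,-)$. Eventually a type is missing. If no type is then repeated, $M=3$ and two of the three types are opposite. A butterfly on these two channels produces a repeated type.

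Multiplying $\Sigma$ by a scalar $\pm z^n$ changes neither group and only permutes the determinants, so we may assume that $(-,-)$ is missing. After relabeling, the channels form consecutive, possibly empty sets $I_1,I_2,I_3$, on which $\sigma_i$ equals $z^{-1},1,-z$. One of the sets contains two channels $k,l$.

\emph{Passing to polynomials.} Put $p\equiv(2+z+z^{-1})/4$, $q\equiv1-p$, and $\mathcal{R}\equiv\F[p]$. Conjugate by the diagonal matrix with entries $(1+z)^{-1},1,1-z$ on $I_1,I_2,I_3$. By Lemma~\ref{lem:filters} (also below), the admissible entries become exactly those in the block pattern
\begin{equation}\label{net}
\begin{bmatrix}\mathcal{R}&\mathcal{R}&\mathcal{R}\\p\mathcal{R}&\mathcal{R}&\mathcal{R}\\pq\mathcal{R}&q\mathcal{R}&\mathcal{R}\end{bmatrix}.
\end{equation}
Thus $\mathscr{E}_\Sigma$ becomes the group $\mathscr{E}$ generated by the elementary matrices that fit~(\ref{net}). Keep the name $\m G$ for the conjugated matrix. Its principal minors are unchanged.

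\emph{Reducing modulo $pq$.} At $p=0$, that is, $z=-1$, the matrix $\m G$ is block triangular for the partition $I_1\,|\,I_2\cup I_3$, and its diagonal blocks have determinant~1. Since $\F$ is Euclidean, this constant matrix is a product of matrices $\m S_{ij}(t)$ of the same block shape. Each lifts to $\m S_{ij}(tq)\in\mathscr{E}$, which equals $\m I$ at $q=0$. The same argument applies at $q=0$, with the partition $I_1\cup I_2\,|\,I_3$ and the lifts $\m S_{ij}(tp)$. Multiplying by an element of $\mathscr{E}$, we may assume that $\m G$ is congruent to $\m I$ modulo $J\equiv pq\mathcal{R}$. Its determinant is a constant, and hence equals~1.

\emph{Factoring the remainder.} By (K1), $\m G$ is the image of some $w\in\St_M(\mathcal{R})$. We have $\mathcal{R}/J\cong\F\times\F$ and
\[
\St_M(\F\times\F)\cong\St_M(\F)\times\St_M(\F).
\]
Indeed, generators from different factors commute. For $x_{ij}$ and $x_{ji}$ this follows by writing one as a commutator through a third index, and otherwise it is a defining relation.

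Both components of the image of $w$ lie in the kernel described in (K2). Write them as words in $x_{kl}$ and $x_{lk}$, and lift the coefficients by $t\mapsto tq$ and $t\mapsto tp$. This gives $w'\in\St_M(\mathcal{R})$ with the same image as $w$ in $\St_M(\mathcal{R}/J)$. The matrix of $w'$ lies in $\mathscr{E}$, since $k$ and $l$ belong to one diagonal block of~(\ref{net}).

By the defining presentations, the kernel of $\St_M(\mathcal{R})\to\St_M(\mathcal{R}/J)$ is the normal closure of the $x_{ij}(s)$, $s\in J$. So the matrix of $w'^{-1}w$ lies in $E_M(\mathcal{R},J)$. Every position of~(\ref{net}) allows $J$, and row~0 allows all of $\mathcal{R}$. Hence $E_M(\mathcal{R},J)\subset\mathscr{E}$ by (K3), and $\m G\in\mathscr{E}$.
\end{IEEEproof}

\subsubsection*{Applications}
Theorem~\ref{thm:lift} determines how many base filter banks are needed when a gain matrix is allowed. Call $\Sigma$ \emph{HS-like} if exactly two types occur and they are opposite. This includes banks of symmetric and antisymmetric filters with one common center.

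\begin{cor}\label{cor:base}
Let $M$ and $\F$ be as in Theorem~\ref{thm:lift}, and let $\m B$ have signature $\Sigma$. If $\Sigma$ is not HS-like, every bank with signature $\Sigma$ has the form
\[
\m H=\m D\,\m S_{N-1}\cdots\m S_0\,\m B
\]
with admissible lifting steps and a constant diagonal matrix $\m D$. If $\Sigma$ is HS-like, there are banks $\m B_K$, indexed by the units $K$ of $\F$, such that $\m H$ has this form over $\m B_K$ for exactly one $K$.
\end{cor}
\begin{IEEEproof}
Put $\m G\equiv\m H\m B^{-1}$. We need a diagonal $\m D$ with the same four determinants as $\m G$. Form a bipartite graph whose vertices are the nonzero eigenspaces of $\Sigma(1)$ and of $\Sigma(-1)$. Each channel is an edge joining the two eigenspaces that contain it. The determinant of $\m D$ at a vertex is the product of the gains on the incident edges.

Since $\det\m G$ is a symmetric unit of $\mathcal{A}$, it is constant, so $\delta_1^+\delta_1^-=\delta_{-1}^+\delta_{-1}^-$. If the graph is connected, choose gains on a spanning tree, starting from the leaves. This identity gives the equation at the last vertex.

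The graph is disconnected exactly when $\Sigma$ is HS-like. Let $(+,\eta)$ be the type of the symmetric channels. Then $\m D$ exists if and only if the homomorphism $\mu\equiv\delta_1^+/\delta_{-1}^\eta$ has value~1 at $\m G$. Choose one channel of each type, and let $\m X$ be a delay followed by a butterfly on them. Let $\m D(K)$ multiply the symmetric one by $K$. After $\m X$ that channel has type $(+,-\eta)$, so $\mu(\m X^{-1}\m D(K)\m X)=K$. Put $\m B_K\equiv\m X^{-1}\m D(K)\m X\m B$. Then $\mu(\m H\m B_K^{-1})=1$ exactly when $K=\mu(\m G)$.
\end{IEEEproof}

A dyadic choice of $\m B$ exists for every signature of a real bank. It is obtained by deleting the lifting steps and gains from a cascade that starts at the sum-difference bank.

\begin{exmp}
The hypothesis $M\geq3$ is needed for both kinds of coefficients. In the real HS class, the commutator of $\m D=\diag(1,2)$ and $\m R\m D\m R^{-1}$ has all four determinants equal to~1. By Theorem~\ref{thm:HS}, its $k$th power requires $4k$ butterflies. In the WS class,
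\[
\m S_{10}\big((1+z)/3\big)\,\m S_{01}\big(9(1+z^{-1})\big)\,\m S_{10}\big(-(1+z)/3\big)
\]
has integer coefficients and all four determinants equal to~1. By uniqueness, it has no dyadic linear phase lifting factorization. A similar failure for causal lifting over rings appears in~\cite{KHF00}.
\end{exmp}

\begin{exmp}
The butterfly rules in Theorem~\ref{thm:main} are needed even to compare cascades that contain no butterflies. Let $M=4$ and $\beta=3$. One butterfly applied to the sum-difference bank gives the signature $\diag(1,-1,z,-z)$. The gain $\diag(2,2,\frac12,\frac12)$ has all four determinants equal to~1, so by Theorem~\ref{thm:lift} it is also a product of lifting steps. Since the four types are distinct, the first rule in (R5) never applies. The other butterfly-free rules preserve the ordered product of the relabelings in a cascade, so they cannot connect these two factorizations.
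\end{exmp}

\subsection{Invariance of the Lifting Group}\label{sec:Conj}
It remains to prove the two lemmas used for Theorem~\ref{thm:lift}. Recall that $\mathcal{R}=\F[z+z^{-1}]$ is the ring of symmetric Laurent polynomials.

\begin{lem}\label{lem:filters}
For $\sigma=1,\ z^{-1},\ -z^{-1},\ -z^{-2}$, the solutions of $\bar F=\sigma F$ are the $\mathcal{R}$-multiples of $1,\ 1+z,\ 1-z,\ 1-z^2$, respectively. The solutions for $z^{-2m}\sigma$ are $z^m$ times those for $\sigma$.
\end{lem}
\begin{IEEEproof}
If $\zeta=\pm1$ and $\sigma(\zeta)=-1$, then $F(\zeta)=0$. So the listed polynomial divides $F$. It satisfies the same equation as $F$, so the quotient is symmetric. The last statement follows by substitution.
\end{IEEEproof}

\begin{lem}\label{lem:conj}
Let $M\geq3$, and let $\m X$ be a move from $\Sigma$ to $\Sigma'$. Conjugation by $\m X$ maps $\mathscr{G}_\Sigma$ onto $\mathscr{G}_{\Sigma'}$, preserves the four determinants, and maps $\mathscr{E}_\Sigma$ onto $\mathscr{E}_{\Sigma'}$.
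\end{lem}
\begin{IEEEproof}
The first two statements follow from~(\ref{sym}), which gives $\m X(\zeta)\Sigma(\zeta)=\Sigma'(\zeta)\m X(\zeta)$. The third is clear unless $\m X=\m T_{ij}$.

In that case $\sigma_j=-\sigma_i$, so an admissible filter $F$ in position $(i,j)$ is divisible by $1-z^2$. Take a third channel $k$, and let $F_1$ be the generator given by Lemma~\ref{lem:filters} for position $(i,k)$. Then $F_2\equiv F/F_1$ is a Laurent polynomial and is admissible in position $(k,j)$. By (R4), $\m S_{ij}(F)$ is the commutator of $\m S_{ik}(F_1)$ and $\m S_{kj}(F_2)$. The same holds for position $(j,i)$, and for $\Sigma'$.

Both lifting groups are therefore generated by steps outside positions $(i,j)$ and $(j,i)$. Conjugation by $\m T_{ij}^{\pm1}$ turns such a step into a product of at most two commuting steps, and these are admissible by the first statement.
\end{IEEEproof}

\section{Conclusions}\label{sec:Concl}
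Uniqueness of linear phase factorization extends to every number of channels. Under the compatibility condition~(\ref{LP}), all factorizations of a bank into lifting steps, relabelings, and butterflies agree modulo the local rules (R1)--(R5). Corollary~\ref{cor:canonical} selects a single factorization once the sections have been fixed. For two-channel HS filter banks, Theorem~\ref{thm:HS} replaces the unspecified equal-length base of~\cite{Bris10b} by a unique factorization over the Haar filter bank, with the least possible number of butterflies.

Two-channel HS banks can require arbitrarily many butterflies. With three or more channels, lifting steps and gains reach every bank of a given signature from a single base, or from exactly one member of a one-parameter family, and this remains true with dyadic coefficients. Theorem~\ref{thm:main} applies to dyadic cascades by regarding them as rational ones. We have not determined whether, for $M\geq3$, the rewriting can always be done with dyadic coefficients only.

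\end{document}
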